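\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{{\mathcal H}^{N-1}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newenvironment{Proof}{\par\smallskip{\bf Proof:} }{\hfill$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Two-phase Stefan problem with kinetic undercooling]
{Global solutions for the two-phase Stefan problem with a kinetic law and a temperature of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
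We construct global solutions, in any dimension and for any bounded initial temperature $\theta_0$, of the two-phase Stefan problem in which the interface moves with normal velocity $g(\theta)$ and carries no surface tension. Melting and freezing may coexist and alternate. The temperature is continuous for positive times, no mushy region appears, and the kinetic law holds both in the viscosity sense and as an identity between measures. The proof rests on interior ball and paraboloid properties of the front. We obtain them without a lower bound on the velocity, from the regularity of its primitive in time.
\end{abstract}

\maketitle

\section{Introduction}

We study, for $N\geq 2$, the system
\be\label{syst}
\left\{\begin{array}{lll}
i) & \chi_t=g(\theta)|D\chi| & {\rm in}\ \R^N\times(0,+\infty),\\
ii) & \theta_t-\Delta\theta+g(\theta)\,\Hs\lfloor\Gamma(t)=0 & {\rm in}\ \R^N\times(0,+\infty),\\
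iii) & \theta(\cdot,0)=\theta_0,\quad \chi(\cdot,0)=\one_{L_0} & {\rm in}\ \R^N.
\end{array}\right.
\ee
Here $\theta$ is the temperature of a material which melts at $\theta=0$, $\chi(\cdot,t)$ is the indicator function of the liquid phase $L(t)$, and $\Gamma(t)$ separates $L(t)$ from the solid phase $S(t)$. Equation \eqref{syst}-$i)$ is the \emph{kinetic law}: the liquid advances with normal velocity $V=g(\theta)$, where $g(\theta)$ has the sign of $\theta$. The usual choice is a linear function $g$. Equation \eqref{syst}-$ii)$ is the energy balance $(\theta+\chi)_t=\Delta\theta$. The two phases have the same thermal constants, which we normalize, like the latent heat, to $1$. This is the two-phase Stefan problem with kinetic undercooling and without surface tension.

In one space dimension, Stefan problems with a kinetic law were solved by Visintin \cite{vis} and Xie \cite{xie}; see \cite{gz,bs} for the limit of vanishing undercooling. In higher dimension the results we know of, such as \cite{fh,yl}, deal with classical solutions and do not go beyond the first singularity of the front. Global weak solutions are available for the neighbouring models. If the kinetic law is replaced by $\theta=0$ on $\Gamma(t)$ and the phase is determined by the sign of $\theta$, one has the enthalpy solution \cite{fr}, whose temperature is continuous \cite{ce,dib}; for the one-phase supercooled version see \cite{ckk,ckm}. If a curvature term is added, the energy controls the perimeter of the front, and global solutions were built by Luckhaus \cite{lu} and, with the kinetic term, by Soner \cite{so}. System \eqref{syst} has neither a comparison principle nor a perimeter bound, and to our knowledge its global solvability was open in every dimension $N\geq2$.

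The closest results concern a model of polymer crystallization, which has the form \eqref{syst} but in which $g$ is bounded from below by a positive constant. Global solutions were obtained by Su and Burger \cite{sb} for $N=2$, and by Cardaliaguet, Ley and Monteillet \cite{clm} for all $N$. In \cite{clm} the growing phase is the reachable set of a control system. Comparing extremal trajectories with their chords shows that it has an interior paraboloid property (see also \cite{cc}), which in turn controls the surface term in the heat equation. The lower bound on $g$ is used throughout. For \eqref{syst} the front may stop and turn back, so that there is no control problem and no arrival time. Moreover, a front whose velocity changes sign can fatten, even if the velocity is smooth \cite{bss}. This is why, already for the milder volume coupling of the FitzHugh--Nagumo system, the weak solutions of \cite{ggi,ss,bclm} allow the phase function to take values in $(0,1)$.

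We use the following notion of solution, in which the interface is sharp.

\begin{Definition}\label{def:sol}
A solution of \eqref{syst} consists of a bounded continuous function $\theta$ on $\R^N\times(0,+\infty)$ and of two disjoint, relatively open subsets $L,S$ of $\R^N\times[0,+\infty)$ with the following properties, $\Gamma$ being the complement of $L\cup S$.
\begin{itemize}
\item[(a)] $\Gamma(t)$ has Lebesgue measure zero for every $t\geq0$.
\item[(b)] $\one_L$ is a viscosity supersolution and $1-\one_S$ is a viscosity subsolution of \eqref{syst}-$i)$.
\item[(c)] $\int_0^T\int_{\Gamma(t)\cap B(0,R)}|g(\theta)|\,d\Hs dt<+\infty$ for all $R,T>0$, and, in the sense of distributions in $\R^N\times(0,+\infty)$,
$$
\partial_t\one_L=g(\theta)\,\Hs\lfloor\Gamma(t)=\Delta\theta-\theta_t .
$$
\item[(d)] $L(0)=L_0$, $S(0)=S_0$, and $\theta(\cdot,t)\to\theta_0$ in $L^2_{loc}(\R^N)$ as $t\to0$.
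\end{itemize}
\end{Definition}

Our hypotheses, referred to as {\bf (A)}, are the following.
\begin{itemize}
\item[{\bf (A1)}] $g\in{\mathcal C}^1(\R)$, $g'$ is locally Lipschitz continuous, and $sg(s)>0$ for $s\neq0$.
\item[{\bf (A2)}] $\theta_0\in L^\infty(\R^N)$.
\item[{\bf (A3)}] The initial phases $L_0$ and $S_0$ are disjoint open sets, and $\R^N\setminus(L_0\cup S_0)$ has Lebesgue measure zero.
\end{itemize}
The function $g$ need not be monotone, and $g'(0)$ may vanish. There is no smallness, sign or compatibility condition: supercooled liquid and superheated solid may both be present.

\begin{Theorem}\label{main}
Assume {\bf (A)}. Then \eqref{syst} has a solution, defined for all times. It satisfies $|\theta|\leq\|\theta_0\|_\infty$ and $D\theta\in L^2_{loc}(\R^N\times[0,+\infty))$, and:
\begin{itemize}
\item[$(i)$] Near each point of $\Gamma\cap\{t>0\}$ where $\theta\neq0$, the set $\Gamma$ is the graph $\{t=z(x)\}$ of a Lipschitz continuous function, with $L$ on one side and $S$ on the other, and $|g(\theta(x,z(x)))|\,|Dz(x)|=1$ a.e.
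\item[$(ii)$] For almost every $x\in\R^N$, the set $\{t\geq0;\ x\in\Gamma(t)\}$ is locally finite, and $\theta(x,t)\neq0$ at each of its points.
\end{itemize}
\end{Theorem}

We make no claim of uniqueness. Nor do we bound the area of $\Gamma(t)\cap\{\theta=0\}$, a set which does not contribute to the integrals in (c).

The proof follows the guiding idea of \cite{clm}: the motion creates interior balls, and these control the heat source. What replaces the lower bound on the velocity is the observation that the creation of balls depends only on the \emph{primitive in time} of the velocity. This primitive is regular for free, because
$$
\Delta\int_s^t\theta(\cdot,\tau)\,d\tau=(\theta+\chi)(\cdot,t)-(\theta+\chi)(\cdot,s)
$$
is bounded. We use this twice. First, where $\theta$ is positive on average, the front is porous, and this keeps $\theta$ positive on average at the next smaller scale. The continuity of $\theta$ follows by iteration. Second, we show that the front has an interior paraboloid when it reaches a typical point of space. We deduce Theorem \ref{main}-$(ii)$, a property of Sard type. It excludes both mushy regions and any release of latent heat on $\{\theta=0\}$.

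Several tools come from elsewhere. Integrating the temperature in time is Duvaut's transformation \cite{du}, and we use it as a corrector, in the manner of \cite{ev}. That a front depends on its velocity through the primitive is familiar from the pathwise theory of \cite{ls}. The role of the subsolution $|\theta|$ in the continuity proof goes back to \cite{ce,dib}, and the use of a maximal function in place of a Lipschitz constant to \cite{cdl}. The comparison with chords in Section \ref{sec:parab} is adapted from \cite{clm}, where it is credited to Su and Burger.

Section \ref{sec:eik} treats the eikonal equation with a given velocity. In Section \ref{sec:heat} we build approximate solutions and prove that their temperatures are equicontinuous. Section \ref{sec:sard} contains the Sard property, and Section \ref{sec:end} the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notations:} $B(x,r)$ is the open ball, which is empty if $r\leq0$, and $Q_r(x,t)=B(x,r)\times(t-r^2,t]$. The section at time $t$ of a set $E$ of space-time is $E(t)$. We write $|Y|$ for the outer Lebesgue measure of $Y$, $\avg_Yf$ for the mean of $f$ over $Y$, and $D$ for the gradient in space. We fix a smooth radial mollifier $\rho\geq0$ supported in $B(0,1)$ and set $\rho_r=r^{-N}\rho(\cdot/r)$. Convolutions are in space.

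\section{Construction and a priori estimates for the eikonal equation}\label{sec:eik}

In this section the velocities are given. They have no sign and are bounded in absolute value by a constant $G\geq1$.

\subsection{Discrete fronts}

The signed distance of a pair $(E^+,E^-)$ of disjoint open sets is
$$
d=\dist(\cdot,\R^N\setminus E^+)-\dist(\cdot,\R^N\setminus E^-).
$$
Thus $E^\pm=\{\pm d>0\}$. Either $d\equiv\pm\infty$, or $d$ is $1$-Lipschitz continuous and $|d|$ is the distance to $\{d=0\}$.

Consider \emph{nodes} $0=\tau_0<\tau_1<\cdots$ tending to $+\infty$, continuous functions $c_k$ on $\R^N$ with $|c_k|\leq G$, and disjoint open sets $E^\pm(0)$. Set $c(x,t)=c_k(x)$ for $t\in[\tau_k,\tau_{k+1})$. The \emph{discrete front} with velocity $c$ is defined by induction: if $d_k$ is the signed distance of $(E^+(\tau_k),E^-(\tau_k))$, then
\be\label{scheme}
E^\pm(t)=\{x;\ \pm(d_k(x)+(t-\tau_k)c_k(x))>0\}\qquad\text{for }t\in[\tau_k,\tau_{k+1}].
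\ee
Exchanging $E^+$ and $E^-$ amounts to changing $c$ into $-c$. By \eqref{scheme}, for $t\in[\tau_k,\tau_{k+1}]$,
\be\label{back}
\text{if }x\notin E^-(t),\text{ there is }y\notin E^-(\tau_k)\text{ with }|y-x|\leq G(t-\tau_k).
\ee

\begin{Definition}
Let $U\subset\R^N$, let $I$ be an interval and let $\ep\in[0,1/4]$. A continuous function $\psi:\R^N\times I\to\R$ is an \emph{$\ep$-subprimitive} of $c$ on $U\times I$ if it is $\ep$-Lipschitz continuous in space and
$$
\psi(x,t)-\psi(x,s)\leq\int_s^tc(x,\tau)\,d\tau\qquad\text{for all }x\in U\text{ and }s\leq t\text{ in }I.
$$
\end{Definition}

Given such a function, a point $p$, a time $a$ and $r\geq0$, we set
\be\label{radius}
\varrho(t)=r+\psi(p,t)-\psi(p,a)-2\ep G(t-a).
\ee

\begin{Lemma}\label{lem:ball}
Let $a=\tau_j<b$, let $d_j(p)\geq r\geq0$, and let $\psi$ be an $\ep$-subprimitive of $c$ on $U\times[a,b]$. Assume that $\varrho>0$ at the nodes of $(a,b)$ and that $B(p,2\varrho(t))\subset U$ on $[a,b]$. Then
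$$
B\Big(p,\frac{\varrho(t)}{1+2\ep}\Big)\subset E^+(t)\qquad\text{for all }t\in[a,b].
$$
\end{Lemma}

\begin{Proof}
Let $\varphi(x,t)=r+\psi(x,t)-\psi(x,a)-2\ep G(t-a)-|x-p|$. The set $\{\varphi(\cdot,t)>0\}$ contains the ball of the statement and is contained in $B(p,2\varrho(t))\subset U$. We show by induction on the nodes $\tau_k\in[a,b)$ that
\be\label{induc}
\varphi(\cdot,\tau_k)\leq d_k+2\ep|d_k|,
\ee
and that $\{\varphi(\cdot,t)>0\}\subset E^+(t)$ for $\tau_k\leq t\leq\min(\tau_{k+1},b)$.

For $k=j$, \eqref{induc} holds because $r-|x-p|\leq d_j(x)$. Assume \eqref{induc}. Let $t=\tau_k+s$ be as above, let $\varphi(x,t)>0$ and set $u=d_k(x)+sc_k(x)$. Since $x\in U$,
$$
0<\varphi(x,\tau_k)+sc_k(x)-2\ep Gs\leq u+2\ep(|d_k(x)|-Gs)\leq u+2\ep|u|.
$$
Hence $u>0$, that is, $x\in E^+(t)$.

It remains to deduce \eqref{induc} at the next node, if $\tau_{k+1}<b$. Write $d=d_{k+1}$ and $\varphi=\varphi(\cdot,\tau_{k+1})$. We know that $\varphi\leq0$ on $\{d\leq0\}$ and that $\varphi(p)>0$, so $d(p)>0$. We may assume that $d$ is finite. If $d(x)\geq0$, comparing $x$ with a nearest zero of $d$ gives $\varphi(x)\leq(1+2\ep)d(x)$. If $d(x)<0$, let $y$ be the point of the segment $[x,p]$ at distance $|d(x)|$ from $x$. Then $d(y)\leq0$, so that $0\geq\varphi(y)\geq\varphi(x)+(1-2\ep)|d(x)|$.
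\end{Proof}

The next lemma produces an interior ball near any point which is not in $E^-$. It plays the role of the interior cone property of \cite{clm}.

\begin{Lemma}\label{lem:int}
Let $a<b$ be nodes, let $x\notin E^-(b)$, and let $\psi$ be an $\ep$-subprimitive of $c$ on $\overline B(x,3G(b-a))\times[a,b]$. Set
\be\label{radius2}
\bar\varrho=\psi(x,b)-\psi(x,a)-4\ep G(b-a).
\ee
Then there is $p$ such that $|p-x|\leq G(b-a)$ and
$$
B\Big(p,\frac{\bar\varrho}{1+2\ep}-G|t-b|\Big)\subset E^+(t)\qquad\text{for all }t\geq0.
$$
\end{Lemma}

\begin{Proof}
We may assume $\bar\varrho>0$. Starting from $x$ at time $b$ and using \eqref{back}, we find points $x_k\notin E^-(\tau_k)$, for $\tau_k\in[a,b]$, such that $|x_k-x_i|\leq G|\tau_k-\tau_i|$. Let $j$ be the last index which minimizes $\psi(x_k,\tau_k)-3\ep G\tau_k$. Set $p=x_j$ and
$$
\varrho(t)=\psi(p,t)-\psi(p,\tau_j)-2\ep G(t-\tau_j).
$$
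For $k>j$ we have $\psi(p,\tau_k)\geq\psi(x_k,\tau_k)-\ep G(\tau_k-\tau_j)$, whence $\varrho(\tau_k)>0$. Comparing the index $j$ with the first one gives
$$
\psi(p,\tau_j)\leq\psi(x,a)+\ep G(b-a)+3\ep G(\tau_j-a).
$$
Since $\psi(p,b)\geq\psi(x,b)-\ep G(b-\tau_j)$, we get $\varrho(b)\geq\bar\varrho$, and in particular $\tau_j<b$. On $[\tau_j,b]$ we have $\varrho(b)-G(b-t)\leq\varrho(t)\leq G(t-\tau_j)$, so Lemma \ref{lem:ball} with $r=0$ gives the result on this interval. For $t<\tau_j$ the ball of the statement is empty. For $t>b$ we apply Lemma \ref{lem:ball} from time $b$, with the $0$-subprimitive $-Gt$.
\end{Proof}

\subsection{Stability}\label{sec:stab}

Let $(E_n^\pm)$ be a sequence of discrete fronts whose largest time step tends to $0$. We assume that $E_n^+(0)$ and $E_n^-(0)$ coincide with $L_0$ and $S_0$ in $B(0,n)$, and that the velocities $c^n$ converge locally uniformly in $\R^N\times(0,+\infty)$ to a continuous function $c$.

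Let $\delta_n^\pm$ be the minimum of $1$ and of the distance to the complement of $E_n^\pm$ in $\R^N\times[0,+\infty)$. Along a subsequence, $\delta_n^\pm$ converges locally uniformly to some $\delta^\pm$. We set
\be\label{defLS}
L=\{\delta^+>0\},\qquad S=\{\delta^->0\},\qquad\Gamma=\{\delta^+=\delta^-=0\}.
\ee
The sets $L$ and $S$ are open and disjoint. A compact subset of $L$ lies in $E_n^+$ for $n$ large. Conversely, a point belongs to $L$ if one of its neighbourhoods lies in $E_n^+$ for infinitely many $n$. Lemma \ref{lem:ball} with $\psi=-Gt$ then shows that $L(0)=L_0$, and likewise $S(0)=S_0$.

\begin{Proposition}\label{prop:limit}
Let $U$ be an open ball, $I\subset(0,+\infty)$ an open interval, $\psi$ an $\ep$-subprimitive of $c$ on $U\times I$, and $a<b$ in $I$.
\begin{itemize}
\item[$(i)$] Let $B(p,r)\subset L(a)$. If the function \eqref{radius} satisfies $\varrho>0$ and $B(p,2\varrho)\subset U$ on $[a,b]$, then $B(p,\varrho(t)/(1+2\ep))\subset L(t)$ for $t\in[a,b]$.
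\item[$(ii)$] If $x\notin S(b)$ and $\overline B(x,3G(b-a))\subset U$, there is $p$ such that $|p-x|\leq G(b-a)$ and $B(p,\bar\varrho/(1+2\ep))\subset L(b)$, where $\bar\varrho$ is given by \eqref{radius2}.
\item[$(iii)$] If $p\notin S(a)$ and $c\geq m>0$ on $\overline B(p,3G(b-a))\times[a,b]$, then $B(p,m(b-a))\subset L(b)$.
\end{itemize}
The same holds with $(L,S,c)$ replaced by $(S,L,-c)$.
\end{Proposition}

\begin{Proof}
After shrinking $I$, there are $\eta_n\to0$ such that $\psi-\eta_nt$ is an $\ep$-subprimitive of $c^n$ on $U\times I$.

$(i)$ Take $r'<r$ close to $r$, and nodes $a_n\to a$. For $n$ large, $\overline B(p,r')\subset E_n^+(a_n)$. The corresponding functions \eqref{radius} converge uniformly to $\varrho-(r-r')$ near $[a,b]$. So Lemma \ref{lem:ball} applies on $[a_n,b+\delta]$, for some $\delta>0$ independent of $n$. We let $n\to+\infty$, and then $r'\to r$.

$(ii)$ By \eqref{defLS} and \eqref{back}, there are nodes $b_n\to b$ and points $x_n\to x$ with $x_n\notin E_n^-(b_n)$. Take nodes $a_n\to a$. Lemma \ref{lem:int} gives points $p_n$, and any of their cluster points is suitable.

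$(iii)$ In the same way there are nodes $a_n\to a$ and points $p_n\to p$ with $p_n\notin E_n^-(a_n)$. We apply Lemma \ref{lem:ball} on $[a_n,b+\delta]$, with $r=0$ and $\psi=m't$, where $0<m'<m$ and $\delta$ is small. Then we let $n\to+\infty$ and $m'\to m$.
\end{Proof}

\begin{Proposition}\label{prop:reg}
The function $\one_L$ is a viscosity supersolution, and $1-\one_S$ a viscosity subsolution, of $u_t=c|Du|$. Near a point of $\Gamma\cap\{t>0\}$ where $c\neq0$, the set $\Gamma$ is the graph of a Lipschitz continuous function $z(x)$, which separates $L$ from $S$ and satisfies $|c(x,z(x))||Dz(x)|=1$ a.e. Moreover $|\Gamma(t)\cap\{c(\cdot,t)\neq0\}|=0$ for all $t>0$, and
\be\label{law}
\partial_t\one_L=c\,\Hs\lfloor\Gamma(t)\qquad\text{in the open set }\{c\neq0\}.
\ee
\end{Proposition}

\begin{Proof}
Fix $(x_0,t_0)$ with $t_0>0$. Let $m=c(x_0,t_0)$ and $\eta>0$. For $s<t$ close to $t_0$ and points close to $x_0$, parts $(i)$ and $(iii)$ of Proposition \ref{prop:limit} give:
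\begin{itemize}
\item[(F)] if $x\notin S(t)$, there is $p\notin S(s)$ with $|p-x|\leq(|m|+\eta)(t-s)$, and the same is true for $L$;
\item[(G)] if $m>\eta$, $p\notin S(s)$ and $|x-p|<(m-\eta)(t-s)$, then $x\in L(t)$.
\end{itemize}

Let $\one_L-\phi$ have a local minimum at $(x_0,t_0)$, with $\phi$ smooth. If this point is in $L$, the derivatives of $\phi$ vanish there. Otherwise $\phi\leq\phi(x_0,t_0)$ at the nearby points outside $L$. If $m>0$, these include, by (G), the cone $\{(p,s);\ |p-x_0|<(m-\eta)(t_0-s)\}$, so $\phi_t\geq(m-\eta)|D\phi|$ at $(x_0,t_0)$. If $m\leq0$, (F) gives the same inequality. Thus $\one_L$ is a supersolution. The claim on $S$ is symmetric.

Let now $(x_0,t_0)\in\Gamma$ and, say, $m>0$. For $\delta$ small, (G) shows that the cylinder $B(x_0,m\delta/4)\times[t_0-\delta,t_0+\delta]$ has its top in $L$ and its bottom in $S$. It also shows that each vertical segment of the cylinder lies in $S$ before some time $z(x)$ and in $L$ after it, and that $z$ is Lipschitz continuous. At a point $x$ where $z$ is differentiable, (G) and (F), applied around $(x,z(x))$, give respectively $c|Dz|\leq1$ and $c|Dz|\geq1$. Since $Dz=0$ a.e. on each level set of $z$, these level sets are negligible. Finally, for a test function $\phi$ supported in the cylinder, the coarea formula \cite{eg} yields
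$$
-\iint_L\phi_t=\int\phi(x,z(x))\,dx=\int(\phi c)(x,z(x))|Dz|\,dx=\int\!\!\int_{\Gamma(t)}\phi c\,d\Hs dt,
$$
which is \eqref{law}.
\end{Proof}

\subsection{Porous sets}

Interior balls will be turned into volume estimates through the following classical fact.

\begin{Lemma}\label{lem:por}
Let $\kappa\in(0,1)$, $0<\ell\leq\ell'\leq R$ and $Y\subset B(x,R)$. Assume that $B(y,r)\setminus Y$ contains a ball of radius $\kappa r$ for all $y\in Y$ and $r\in[\ell,\ell']$. Then $|Y|\leq C(\ell/\ell')^\beta R^N$, where $C$ and $\beta\in(0,1]$ depend only on $N$ and $\kappa$.
\end{Lemma}

\begin{Proof}
Fix an integer $k>4\sqrt N/\kappa$. If a cube of side $s\in[4\ell,\ell']$ is cut into $k^N$ equal cubes, one of them misses $Y$. Indeed, if a small cube containing the center has a point $y\in Y$, then $B(y,s/4)$ lies in the large cube, and the ball given by the assumption contains a small cube. We cover $B(x,R)$ by cubes of side $\ell'$ and subdivide repeatedly. Each generation removes at least a fraction $k^{-N}$ of the remaining volume.
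\end{Proof}

\section{Approximation and a priori estimates for the heat equation}\label{sec:heat}

From now on {\bf (A)} is in force, $M=\|\theta_0\|_\infty$ and $G=1+\max_{[-M,M]}|g|$. Unless otherwise stated, $C$ depends only on $N$, $M$ and $g$.

\subsection{The approximate system}

Let $n$ be a large integer and $h=1/n$. We restrict $\theta_0$, $L_0$ and $S_0$ to $(-n,n)^N$ and extend them periodically. This defines $E^+(0)$, $E^-(0)$ and, after convolution with $\rho_h$, the initial temperature $\theta(\cdot,0)$. We omit the index $n$ for the moment.

We couple a discrete front with the equation
\be\label{heat}
(\theta+\chi)_t=\Delta\theta,\qquad\chi(\cdot,t)=\rho_h*\one_{E^+(t)},
\ee
in the following way. Given $\theta(\cdot,\tau_k)$, let $\vartheta_k(x)$ be the point closest to $0$ in the interval
$$
\Big[\min_{\overline B(x,h)}\theta(\cdot,\tau_k)-h,\ \max_{\overline B(x,h)}\theta(\cdot,\tau_k)+h\Big],
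$$
and let $c_k=g(\vartheta_k)$. We use \eqref{scheme} and \eqref{heat} up to the first time $\tau_{k+1}$ at which
\be\label{stop}
\tau_{k+1}-\tau_k=h^3\qquad\text{or}\qquad\|\theta(\cdot,\tau_{k+1})-\theta(\cdot,\tau_k)\|_\infty=h.
\ee
These choices ensure that melting occurs only where $\theta>0$, and freezing only where $\theta<0$.

\begin{Lemma}\label{lem:approx}
For $n$ large the construction is well defined and $\tau_k\to+\infty$. The function $\theta$ is continuous, $\chi_t$ is a measure, and
\begin{gather}
|\theta|\leq M,\qquad|D\theta|\leq C/h,\label{bounds}\\
2|D\theta|^2\leq(\Delta-\partial_t)\theta^2,\qquad|\chi_t|\leq(\Delta-\partial_t)|\theta|\label{diss}
\end{gather}
in the sense of distributions. For $0\leq s<t$, the function $w=\int_s^t\theta(\cdot,\tau)\,d\tau$ satisfies
\be\label{duvaut}
|\Delta w|\leq2M+1,\qquad|Dw|\leq C\sqrt{t-s}.
\ee
\end{Lemma}

\begin{Proof}
Assume that \eqref{bounds} holds up to time $\tau_k$ and that $|\{d_k=0\}|=0$. Then $c_k$ is $C/h$-Lipschitz continuous. If $d_k$ is finite, $|Dd_k|=1$ a.e. For $s\leq h^3$ and $h$ small, the gradient of $d_k+sc_k$ is then a.e. nonzero, so the zero set of this function is negligible. Hence $t\mapsto\one_{E^+(t)}$ is continuous in $L^1_{loc}$, which is also clear if $d_k$ is infinite. So $\chi$ and all its space derivatives are continuous, with $|D^i\chi|\leq C_ih^{-i}$. The function $e=\theta+\chi$ is obtained by solving $e_t-\Delta e=-\Delta\chi$. It is periodic, smooth in space and ${\mathcal C}^1$ in time. Thus $\theta$ is continuous and $\tau_{k+1}>\tau_k$.

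Fix $y\in\R^N$. If $\theta(y,\tau_k)>h$, then $c_k\geq0$ in $B(y,h)$, so that $\chi(y,\cdot)$ is nondecreasing on $[\tau_k,\tau_{k+1}]$, while $\theta(y,\cdot)>0$ there by \eqref{stop}. The case $\theta(y,\tau_k)<-h$ is symmetric. In the remaining case $c_k=0$ in $B(y,h)$ and $\chi(y,\cdot)$ is constant. Let $\Phi\in{\mathcal C}^2(\R)$ be convex, with $\Phi'(0)=0$. The chain rule for continuous functions of bounded variation gives
$$
(\Delta-\partial_t)\Phi(\theta)=\Phi''(\theta)|D\theta|^2+|\Phi'(\theta)|\,|\chi_t|.
$$
Taking $\Phi(s)=(|s|-M)_+^3$ and integrating over a period, we get $|\theta|\leq M$. Taking $\Phi(s)=s^2$, and then $\Phi(s)=(s^2+\delta)^{1/2}$ with $\delta\to0$, we get \eqref{diss}, because $|\chi_t|$ is carried by $\{\theta\neq0\}$. Duhamel's formula for $e$ between the times $(t-h^2)_+$ and $t$ gives $|D\theta|\leq C/h$, with $C$ independent of $k$. This closes the induction.

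Suppose that $(\tau_k)$ is bounded. Then the second case of \eqref{stop} occurs for all large $k$. By Duhamel's formula $e_t=\Delta\theta$ is bounded on bounded time intervals, so $\|\chi(\cdot,\tau_{k+1})-\chi(\cdot,\tau_k)\|_\infty\geq h/2$ for all large $k$. Since $|D\chi|\leq C/h$, the mass of $|\chi_t|$ over a period is then infinite, which contradicts \eqref{diss}.

Finally $\Delta w=e(\cdot,t)-e(\cdot,s)$ and $|w|\leq M(t-s)$. The interior gradient estimate for Poisson's equation in balls of radius $\sqrt{t-s}$ gives \eqref{duvaut}.
\end{Proof}

The construction is invariant under the symmetry
\be\label{sym}
(\theta,\chi,E^+,E^-,g(s))\longmapsto(-\theta,1-\chi,E^-,E^+,-g(-s)).
\ee

\subsection{Propagation of a lower bound to small scales}

In this subsection we fix $\mu_0\in(0,M]$, on which the constants may also depend. We consider $\mu\in[\mu_0,M]$ and a point $(\bar x,\bar t\,)$, and we write $v=\mu-\theta$ and $Q_r=Q_r(\bar x,\bar t\,)$. All cylinders are assumed to lie in $\{t>0\}$.

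\begin{Lemma}\label{lem:one}
There are $\eta_0,\kappa\in(0,1)$ with the following property. Assume that
$$
10h\leq r\leq\eta_0,\qquad v\geq0\ \text{in }Q_r,\qquad\avg_{Q_r}v\leq\eta_0.
$$
Let $I=[\bar t-\kappa r^2,\bar t\,]$, and let $y\in B(\bar x,r/2)$ be such that $y\notin E^-(s)$ for some $s\in I$. Then $B(y,2Gr^2)\cap\bigcap_{t\in I}E^+(t)$ contains a ball of radius $\kappa r^2$.
\end{Lemma}

\begin{Proof}
Let $g_0=\min_{[\mu_0/2,M]}g>0$ and $\kappa=g_0/(18G)$. The number $\eta_0\leq\kappa$ is taken small in the course of the proof. We claim that, for some constant $C_0$,
\be\label{affine}
c(x,t)\geq g_0-C_0\avg_{B(x,2h)}v(\cdot,t)\qquad\text{in }B(\bar x,3r/4)\times[\bar t-r^2,\bar t\,].
\ee
This is clear if $c(x,t)\geq g_0$. Otherwise $\vartheta_k(x)<\mu_0/2$, where $t\in[\tau_k,\tau_{k+1})$. By \eqref{stop}, $v(\cdot,t)\geq\mu_0/2-2h\geq\mu_0/4$ at some point of $\overline B(x,h)$. By \eqref{bounds} the mean in \eqref{affine} is then bounded from below by a positive constant. Since $c\geq-G$, the claim follows.

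Let $a$ be the first node in $[\bar t-r^2,\bar t\,]$ and $b$ the last node in $[0,s]$. As $h^3\leq\kappa r^2$, we have $r^2/2\leq b-a\leq r^2$ and $|t-b|\leq2\kappa r^2$ on $I$. By \eqref{back} there is $x\notin E^-(b)$ with $|x-y|\leq G\kappa r^2$. Let $\psi$ be the integral from $a$ to $t$ of the right-hand side of \eqref{affine}. By \eqref{duvaut}, it is an $\ep$-subprimitive of $c$ on $\overline B(x,3Gr^2)\times[a,b]$, with $\ep=Cr$.

The function $\int_{\bar t-r^2}^{\bar t}v(\cdot,t)\,dt$ is nonnegative and $Cr$-Lipschitz continuous in $B(\bar x,r)$, and its mean is at most $\eta_0r^2$. It is therefore at most $C\eta_0^{1/(N+1)}r^2$ in this ball. So the number \eqref{radius2} satisfies
$$
\bar\varrho\geq\big(g_0/2-C\eta_0^{1/(N+1)}-C\eta_0\big)r^2\geq g_0r^2/4.
$$
Lemma \ref{lem:int} gives $p$ such that $|p-x|\leq Gr^2$ and $B(p,(g_0/6-2G\kappa)r^2)\subset E^+(t)$ for all $t\in I$. This is enough, because $g_0/6-2G\kappa\geq\kappa$.
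\end{Proof}

\begin{Lemma}\label{lem:prop}
For every $\eta>0$ there is $\eta'>0$, independent of $h$, $\mu$ and $(\bar x,\bar t\,)$, such that the conditions
$$
h\leq r\leq\eta',\qquad v\geq0\ \text{in }Q_r,\qquad\avg_{Q_r}v\leq\eta'
$$
imply $\avg_{Q_h}v\leq\eta$.
\end{Lemma}

\begin{Proof}
We take $\eta'\leq\eta_0$. Let $r_j=\lambda^jr$, where $\lambda\in(0,1/2)$ is chosen below, and let $J$ be the last index such that $r_J\geq h$. Set $f(x,t)=\chi(x,t)-\chi(x,\bar t\,)$ and
$$
m_j=\avg_{Q_{r_j}}v,\qquad X_j^2=\avg_{Q_{r_j}}|v-m_j|^2,\qquad H_j^2=\avg_{Q_{r_j}}f^2.
$$
The Fourier multiplier of $\partial_t(\partial_t-\Delta)^{-1}$ is bounded by $1$. Hence there is $\zeta$ such that $(\partial_t-\Delta)\zeta=\partial_t(f\one_{Q_{r_j}})$ and $\|\zeta\|_{L^2(\R^{N+1})}\leq\|f\|_{L^2(Q_{r_j})}$. By \eqref{heat}, $v-\zeta$ is caloric in $Q_{r_j}$, so its oscillation in $Q_{r_{j+1}}$ is at most $C(N)\lambda(X_j+H_j)$. We can therefore fix $\lambda=\lambda(N)$ so that
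\be\label{camp}
X_{j+1}\leq\tfrac12X_j+CH_j,\qquad|m_{j+1}-m_j|\leq CX_j.
\ee

We claim that there is $\beta>0$ such that
\be\label{decay}
\text{if }j\leq J\text{ and }m_k\leq\eta_0\text{ for all }k\leq j,\text{ then }H_j^2\leq C\lambda^{\beta j}.
\ee
Since $H_j\leq1$, we may assume that $j$ is large. Let $Y$ be the set of points $y\in B(\bar x,2r_j)$ such that $\{y\}\times[\bar t-r_j^2,\bar t\,]$ is contained neither in $E^+$ nor in $E^-$. As $h\leq r_j$, we have $H_j^2\leq C|Y|r_j^{-N}$. Fix $k_0$ such that $\lambda^{k_0}\leq\min(\kappa,1/10)$. For $y\in Y$ and $k\leq j-k_0$, Lemma \ref{lem:one} applies in $Q_{r_k}$ and shows that $B(y,2Gr_k^2)\setminus Y$ contains a ball of radius $\kappa r_k^2$. So Lemma \ref{lem:por} applies, with the constant $\kappa\lambda^2/(2G)$ and with
$$
\ell=2Gr^2\lambda^{2(j-k_0)},\qquad\ell'=r^2\lambda^j,\qquad R=2r_j.
$$
Since $\ell/\ell'=C\lambda^j$, this proves \eqref{decay}.

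Let $\eta_1=\min(\eta_0,\lambda^{N+2}\eta)$. If $i\leq j<J$ and $m_k\leq\eta_1$ for all $k\leq j$, then \eqref{camp} and \eqref{decay} give
$$
m_{j+1}\leq m_i+CX_i+C\lambda^{\beta i/2}.
$$
Fix $i$ so that the last term is at most $\eta_1/2$. We have $m_k\leq\lambda^{-(N+2)k}\eta'$ and $X_k^2\leq2Mm_k$. So we can choose $\eta'$ such that $m_k+CX_k\leq\eta_1/2$ for all $k\leq i$. By induction, $m_j\leq\eta_1$ for all $j\leq J$. Since $\lambda r_J<h\leq r_J$, we conclude that $\avg_{Q_h}v\leq\lambda^{-N-2}m_J\leq\eta$.
\end{Proof}

\subsection{Continuity of the temperature}

We now restore the index $n$ and write $h_n=1/n$.

\begin{Proposition}\label{prop:cont}
The sequence $(\theta_n)$ is equicontinuous at every point of $\R^N\times(0,+\infty)$.
\end{Proposition}

\begin{Proof}
We start with a remark. Let $(\tilde\theta_n,\tilde\chi_n)$ be obtained from $(\theta_n,\chi_n)$ by translations and parabolic dilations of the variables. These preserve \eqref{diss} and the first equation of \eqref{heat}. Assume that $|\tilde\theta_n|$ tends to a constant in $L^1(B\times I)$, where $B$ is a ball and $I$ an open interval. By \eqref{diss}, locally in $B\times I$, $D\tilde\theta_n\to0$ in $L^2$ and the mass of $\partial_t\tilde\chi_n$ tends to $0$. By \eqref{heat}, for $\phi\in{\mathcal C}_c^\infty(B)$ and any compact interval $I'\subset I$,
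\be\label{flat}
\osc_{s\in I'}\int\tilde\theta_n(y,s)\phi(y)\,dy\longrightarrow0.
\ee

Suppose that equicontinuity fails at $P=(x_0,t_0)$. Along a subsequence, there are $P_n=(x_n,t_n)\to P$ such that $|\theta_n(P_n)-\theta_n(P)|$ stays away from $0$. Let $\mu>0$ be the largest value of $\limsup|\theta_n(P_n')|$ over all sequences $P_n'\to P$; it exists by a diagonal argument. After a further extraction, $|\theta_n(P_n')|\to\mu$ for one such sequence. Choose $r_n\to0$ so slowly that $h_n$, and the parabolic distances from $P_n$ and $P_n'$ to $P$, are $o(r_n)$. Set
$$
\tilde\theta_n(y,s)=\theta_n(x_0+r_ny,t_0+r_n^2s).
$$
We have $\limsup_n\sup_K|\tilde\theta_n|\leq\mu$ for every compact set $K$, and $|\tilde\theta_n|\to\mu$ along a sequence of points tending to $(0,0)$. By \eqref{diss}, $|\tilde\theta_n|$ is a bounded subsolution of the heat equation. Its value at these points is thus at most its average against the heat kernel at any fixed time $s<0$. It follows that $|\tilde\theta_n(\cdot,s)|\to\mu$ in $L^1_{loc}$ for every $s<0$. By the remark above and Poincar\'e's inequality, a subsequence of $(\tilde\theta_n)$ converges in $L^1(Q_3(0,0))$ to a constant, which must be $\pm\mu$. In view of \eqref{sym} we may assume that it is $\mu$.

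Let $\mu_n$ be the supremum of $\tilde\theta_n$ in $B(0,2)\times(-4,4)$. Then $\mu_n\to\mu$. In $Q_{r_n}(x_n,t_n+h_n^2/2)$, the function $\mu_n-\theta_n$ is nonnegative and its mean tends to $0$. By Lemma \ref{lem:prop},
$$
\hat\theta_n(y,s):=\theta_n(x_n+h_ny,t_n+h_n^2s)\longrightarrow\mu\qquad\text{in }L^1\big(B(0,1)\times(-\tfrac12,\tfrac12)\big).
$$
By \eqref{flat}, $\hat\theta_n(\cdot,0)\to\mu$ in the sense of distributions in $B(0,1)$. These functions are uniformly Lipschitz continuous by \eqref{bounds}, so $\theta_n(P_n)=\hat\theta_n(0,0)\to\mu$. The same argument gives $\theta_n(P)\to\mu$, a contradiction.
\end{Proof}

\subsection{Passage to the limit}\label{sec:lim}

Along a subsequence, $\theta_n$ converges locally uniformly in $\R^N\times(0,+\infty)$ to a continuous function $\theta$ with $|\theta|\leq M$, and $\chi_n$ converges weakly-$*$ to some $\chi$. The velocities converge locally uniformly to $c=g(\theta)$. So Section \ref{sec:stab} applies and provides $L$, $S$ and $\Gamma$. From now on $\theta$ and $\chi$ denote these limits. They satisfy
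\be\label{limit}
\one_L\leq\chi\leq1-\one_S\ \text{ a.e.},\qquad(\theta+\chi)_t=\Delta\theta,\qquad(\theta^2)_t\leq\Delta\theta^2,
\ee
as well as \eqref{duvaut}. Testing \eqref{diss} with a cut-off function in space, we see that $D\theta$ is square integrable, and $\chi_t$ is a finite measure, in each set $B(0,R)\times(0,T)$.

For a fixed $T$, let ${\rm Var}(x)$ be the essential variation of $\chi(x,\cdot)$ in $(0,T)$. The slicing theorem \cite[Theorem 3.103]{afp} states that
\be\label{slice}
|\chi_t|(O\times(0,T))=\int_O{\rm Var}(x)\,dx\qquad\text{for every open set }O\subset\R^N.
\ee
In particular ${\rm Var}\in L^1_{loc}(\R^N)$, and almost every $x$ has the following property:
\be\label{bv}
{\rm Var}(x)<+\infty\quad\text{and}\quad\one_L(x,\cdot)\leq\chi(x,\cdot)\leq1-\one_S(x,\cdot)\ \text{ a.e. in }(0,T).
\ee

\section{The front at the melting temperature}\label{sec:sard}

Proposition \ref{prop:reg} describes $\Gamma$ where $\theta\neq0$. At this stage, $\Gamma\cap\{\theta=0\}$ could still have positive measure, or carry a part of $\chi_t$. The purpose of this section is to rule this out.

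Fix $T>0$ and $\Lambda\geq1$. Let $m(x,t)=\sup_{0<r\leq1}\avg_{B(x,r)}|D\theta(\cdot,t)|$ and
$$
{\mathcal G}_\Lambda=\Big\{x\in B(0,\Lambda);\ \int_0^Tm(x,t)^2dt\leq\Lambda,\ \ \sup_{0<r\leq1}\avg_{B(x,r)}{\rm Var}\leq\Lambda\Big\}.
$$
By the Hardy--Littlewood maximal theorem, almost every point belongs to some ${\mathcal G}_\Lambda$. In this section $C$ may also depend on $\Lambda$. To $x_0\in{\mathcal G}_\Lambda$ we associate the $G$-Lipschitz continuous function
$$
A(t)=\int_0^tg(\theta(x_0,s))\,ds.
$$

\subsection{Subprimitives at small scales}

\begin{Lemma}\label{lem:corr}
Let $x_0\in{\mathcal G}_\Lambda$ and let $\ell>0$ be small, in terms of $N$, $M$ and $g$. There is an $\ep$-subprimitive $\psi$ of $g(\theta)$ on $B(x_0,50\ell)\times(0,T)$, with $\ep=C\ell$, such that, for all $x$ and $0<s<t<T$,
\be\label{psiA}
\big|\psi(x,t)-\psi(x,s)-(A(t)-A(s))\big|\leq C\ell\big(\ell+\sqrt{t-s}\,\big).
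\ee
The same holds for $-g(\theta)$ and $-A$.
\end{Lemma}

\begin{Proof}
We write $f_\ell=\rho_\ell*f$ and $m(t)=m(x_0,t)$. Let ${\mathcal N}$ be the fundamental solution of $-\Delta$ and $K={\mathcal N}-{\mathcal N}_\ell$. Then $K$ is nonnegative and supported in $\overline B(0,\ell)$, and
$$
\|K\|_{L^1}\leq C\ell^2,\qquad\|DK\|_{L^1}\leq C\ell,\qquad f_\ell-f=K*\Delta f.
$$
Define
$$
\xi(\cdot,t)=\int_0^t(\theta-\theta_\ell)(\cdot,s)\,ds=-K*\Delta\int_0^t\theta(\cdot,s)\,ds,\qquad\zeta=K*\theta^2.
$$
By \eqref{duvaut}, these continuous functions are bounded by $C\ell^2$ and are $C\ell$-Lipschitz continuous in space. By \eqref{limit}, and since $K\geq0$,
\be\label{zeta}
\zeta_t\leq(\theta^2)_\ell-\theta^2.
\ee
By continuity, the time-integrated form of \eqref{zeta} holds at every $x$.

Let $\bar\theta(t)=\theta_\ell(x_0,t)$, and let $V(t)$ be the variation of $\bar\theta$ in $(0,t)$. We have $\bar\theta'=\Delta\theta_\ell(x_0,\cdot)-\partial_t\chi_\ell(x_0,\cdot)$. By the definition of ${\mathcal G}_\Lambda$, $V$ is finite, hence continuous, and
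\be\label{var}
V(t)-V(s)\leq\frac C\ell\int_s^tm+C.
\ee

Let $k$ be a Lipschitz constant of $g'$ on $[-M,M]$. Then
$$
g(\theta)\geq P:=g(\bar\theta)+g'(\bar\theta)(\theta-\bar\theta)-k(\theta-\bar\theta)^2.
$$
Poincar\'e's inequality, summed over dyadic balls centered at $x_0$, gives
$$
\avg_{B(x_0,51\ell)}|\theta(\cdot,t)-\theta(x_0,t)|\leq C\ell\,m(t)\qquad\text{for a.e. }t.
$$
Hence $|\bar\theta(t)-\theta(x_0,t)|\leq C\ell m(t)$, and $P_\ell\geq A'-C\ell m$ in $B(x_0,50\ell)$. With $\pi(t)=g'(\bar\theta(t))+2k\bar\theta(t)$, we also have
$$
P-P_\ell=\pi\,(\theta-\theta_\ell)+k\big((\theta^2)_\ell-\theta^2\big)\geq\pi\xi_t+k\zeta_t.
$$
Finally, an integration by parts shows that
$$
\int_s^t\pi\xi_t\geq\big[\pi\xi\big]_s^t-C\ell^2(V(t)-V(s)).
$$
Therefore
$$
\psi(x,t)=A(t)+\pi(t)\xi(x,t)+k\zeta(x,t)-C\ell\int_0^tm-C\ell^2V(t)
$$
is a subprimitive as required. Estimate \eqref{psiA} follows from \eqref{var} and from $\int_s^tm\leq\sqrt{\Lambda(t-s)}$. We have not used the sign of $g$, so the proof applies to $-g$ as well.
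\end{Proof}

The next lemma says that, near $x_0$, balls of either phase evolve as if the velocity were $A'(t)$. The error does not depend on how often $A'$ changes sign.

\begin{Lemma}\label{lem:key}
There are $C_1$ and $\delta_0>0$, depending only on $N,M,g,\Lambda$ and satisfying $C_1(\delta_0+\sqrt{\delta_0})\leq1/100$, with the following property. Let $x_0\in{\mathcal G}_\Lambda$, $0<\ell\leq\delta_0$ and $0<a<b<T$ with $b-a\leq\delta_0$. Assume that
$$
\omega:=\osc_{[a,b]}A\leq2\ell,\qquad C_1\ell\big(\ell+\sqrt{b-a}\,\big)\leq\sigma\leq\ell/100.
$$
\begin{itemize}
\item[$(i)$] Let $|p-x_0|\leq10\ell$, $r\leq10\ell$ and $B(p,r)\subset L(a)$. If $r+A-A(a)>\sigma$ on $[a,b]$, then $B(p,r+A(t)-A(a)-\sigma)\subset L(t)$ for $t\in[a,b]$.
\item[$(ii)$] Assume that $A(a)=\min_{[a,b]}A$. Let $F\subset B(x_0,9\ell)$ be such that $F\not\subset S(t)$ for every $t\in[a,b]$. Then there is $p$ such that $\dist(p,F)\leq\sigma$ and, for $t\in[a,b]$,
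\be\label{nucl}
\min_{[t,b]}A>A(a)+\sigma\quad\Longrightarrow\quad B(p,A(t)-A(a)-\sigma)\subset L(t).
\ee
\item[$(iii)$] Assume that $A(a)=\min_{[a,b]}A$, $|y-x_0|\leq\ell$ and $y\notin S(b)$. Then \eqref{nucl} holds for some $p$ with $|p-y|\leq\omega+3\sigma$.
\end{itemize}
The same holds with $(L,S,A)$ replaced by $(S,L,-A)$.
\end{Lemma}

Note that $\sigma=\ell/100$ is always an admissible choice.

\begin{Proof}
Let $\psi$ and $\ep$ be given by Lemma \ref{lem:corr}. Set $\delta=\sqrt{b-a}$ and $\sigma_0=\ell(\ell+\delta)$. We take $C_1$ large compared with $G$ and with the constants $C$ below, and then $\delta_0$ small.

$(i)$ By \eqref{psiA}, the function \eqref{radius} differs from $r+A(t)-A(a)$ by at most $C\sigma_0$. So $0<\varrho\leq13\ell$ and $\varrho/(1+2\ep)\geq\varrho-C\ell^2$. We conclude by Proposition \ref{prop:limit}-$(i)$.

$(ii)$ We create a small ball at a well chosen time and check that it survives. Let $\tilde A(t)=\psi(x_0,t)-4\ep Gt$. The increments of $\tilde A$ and $A$ in $[a,b]$ differ by at most $C\sigma_0$. Let $s$ be a minimum point of $\tilde A(t)-50\ep t/\delta$ in $[a,b]$, and let $s'=s+\ell\delta$. Then
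\be\label{sun}
\tilde A(s)\leq\tilde A(a)+C\sigma_0,\qquad\tilde A(t)-\tilde A(s)\geq50\ep\ell\quad\text{for }s'\leq t\leq b.
\ee
The first inequality gives $A\leq A(a)+\sigma$ on $[s,\min(s',b)]$. If $s'\geq b$, no time $t$ satisfies the condition in \eqref{nucl}, and any $p\in F$ will do. Otherwise it is enough to consider $t\in[s',b]$.

Pick $x\in F\setminus S(s')$ and apply Proposition \ref{prop:limit}-$(ii)$ on $[s,s']$. We have
$$
\tilde A(s')-\tilde A(s)-20\ep\ell\leq\bar\varrho\leq G\ell\delta\leq\ell.
$$
We obtain a ball $B(p,r)\subset L(s')$ such that $|p-x|\leq G\ell\delta\leq\sigma$ and $\tilde A(s')-\tilde A(s)-22\ep\ell\leq r\leq\ell$. The function \eqref{radius} associated with this ball and with the initial time $s'$ satisfies
$$
\tilde A(t)-\tilde A(s)-42\ep\ell\leq\varrho(t)\leq4\ell\qquad\text{on }[s',b].
$$
By \eqref{sun}, it is positive, and at least $A(t)-A(a)-C\sigma_0$. Proposition \ref{prop:limit}-$(i)$ now gives \eqref{nucl}.

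$(iii)$ Let $F=B(y,\omega+2\sigma)$. If $F\subset S(t)$ for some $t\in[a,b]$, then $(i)$ for the solid phase on $[t,b]$ gives $y\in S(b)$, which is excluded. So $(ii)$ applies.
\end{Proof}

\subsection{Interior paraboloids and the Sard property}\label{sec:parab}

Let $0<r_0\leq\delta_0$, and let $0<q<q'<T$ be such that $G(q'-q)\leq\delta_0$. The function
$$
z(x)=\min\big\{T,\ \inf\{t\geq q;\ x\notin S(t)\}\big\}
$$
is lower semicontinuous, because $S$ is open. We set
$$
{\mathcal D}=\{x\in{\mathcal G}_\Lambda;\ B(x,r_0)\subset S(q),\ z(x)\leq q'\}.
$$

\begin{Proposition}\label{prop:sard}
For almost every $x\in{\mathcal D}$, we have $\theta(x,z(x))\neq0$.
\end{Proposition}

\begin{Proof}
Constants may now depend on $r_0$. For $x_0\in{\mathcal D}$ we set
$$
t_0=z(x_0),\qquad\alpha(t)=A(t_0)-A(t),\qquad\alpha^*(t)=\max_{[t,t_0]}\alpha.
$$
Then $x_0\in S(t)$ for $q\leq t<t_0$, and $x_0\in\Gamma(t_0)$. One should think of $\alpha(t)$ as the distance that the front has still to cover at time $t$.

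\smallskip
{\it Step 1: a liquid ball at each scale.}
Let $q\leq a<b\leq t_0$ and $0<\ell\leq\delta_0$. Lemma \ref{lem:key}-$(ii)$ for the solid phase, with $F=\{x_0\}$, shows that
\be\label{solid}
A(a)=\max_{[a,b]}A,\ \ \osc_{[a,b]}A\leq2\ell\quad\Longrightarrow\quad B\big(x_0,A(a)-A(b)-\tfrac\ell{50}\big)\subset S(b).
\ee
Given $t\in[q,t_0)$, we use this with $b=t_0$, $\ell=\osc_{[t,t_0]}A$ and a maximum point $a$ of $A$ in $[t,t_0]$. Since $x_0\notin S(t_0)$, we find $A(a)\leq A(t_0)+\ell/50$, an inequality which is trivial if $\ell=0$ or $a=t_0$. Hence
\be\label{oscA}
\osc_{[t,t_0]}A\leq\tfrac{50}{49}\,\alpha^*(t).
\ee
We also have $\osc_{[q,t_0]}A\geq r_0/2$. Otherwise Lemma \ref{lem:key}-$(i)$ for the solid phase, with $\ell=r=r_0$, would give $x_0\in S(t_0)$. For $0<\ell\leq r_0/4$ we can therefore define
$$
s(\ell)=\max\{t\in[q,t_0];\ \alpha(t)=\ell\},
$$
and $\alpha^*(s(\ell))=\ell$. Apply Lemma \ref{lem:key}-$(iii)$ on $[s(\ell),t_0]$ with $y=x_0$. In view of \eqref{oscA}, we get a point $p(\ell)$ such that, for $t\in[q,t_0]$,
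\be\label{balls}
|p(\ell)-x_0|\leq1.06\,\ell,\qquad B\big(p(\ell),0.99\,\ell-\alpha(t)\big)\subset L(t)\quad\text{if }\alpha^*(t)\leq\ell/2.
\ee

\smallskip
{\it Step 2: the front does not linger.}
We claim that there is $\gamma\in(0,1/8]$ such that, for a.e. $x_0\in{\mathcal D}$,
\be\label{wait}
t_0-s(\ell)\leq(2\ell)^{4\gamma}\qquad\text{for all small }\ell.
\ee
For fixed $t$ and $\ell\leq r_0/8$, let $X(t,\ell)$ be the set of points $x_0\in{\mathcal D}$ for which $s(\ell)\leq t<t_0$. It is contained in $S(t)$. If $x_0\in X(t,\ell)$ and $2\ell\leq r\leq r_0/4$, then \eqref{balls} shows that $B(x_0,2r)\cap L(t)$ contains a ball of radius $0.49\,r$. By Lemma \ref{lem:por}, $|X(t,\ell)|\leq C\ell^{8\gamma}$, with $C$ and $\gamma\in(0,1/8]$ independent of $t$ and $\ell$.

If $t_0-s(\ell)>\ell^{4\gamma}$, then $x_0\in X(t,\ell)$ for some $t\in\ell^{4\gamma}{\mathbb Z}\cap[q,q']$. The set of such points $x_0$ thus has measure at most $C\ell^{4\gamma}$. We apply the Borel--Cantelli lemma along $\ell=2^{-j}$ and use the monotonicity of $s$ to get \eqref{wait}.

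\smallskip
{\it Step 3: the front does not retreat much.}
We claim that for a.e. $x_0\in{\mathcal D}$ there is $t_*\in[q,t_0)$ such that
\be\label{mono}
0<\alpha^*(t)\leq4\alpha(t)\qquad\text{for }t_*\leq t<t_0.
\ee
Let $Y_\delta$ be the union of the open sets $L(t_1)\cap S(t_2)\cap L(t_3)$ over all times $0<t_1<t_2<t_3<\min(T,t_1+\delta)$. A function of bounded variation has one-sided limits everywhere, so a point which satisfies \eqref{bv} cannot belong to $Y_\delta$ for all $\delta>0$. By Lebesgue's density theorem, for a.e. $x_0$ there is $\delta>0$ such that $Y_\delta$ has density $0$ at $x_0$. We fix such a point, which also satisfies \eqref{wait}.

Let $t<t_0$ be close to $t_0$ and $\ell=\alpha^*(t)$. Then $\ell\leq G(t_0-t)$, and $\ell>0$ by \eqref{wait}. Suppose that $\alpha(t)<\ell/4$. Then $t<s(\ell)<t_0$. We use \eqref{solid}, with $b=s(\ell)$ and a maximum point $a$ of $A$ in $[t,b]$, and then \eqref{balls} at the scale $3\ell$. This gives
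$$
B(x_0,0.73\,\ell)\subset S(s(\ell)),\qquad B(p(3\ell),2.72\,\ell)\subset L(t)\cap L(t_0).
$$
Since $|p(3\ell)-x_0|\leq3.18\,\ell$, the intersection of these two balls contains a ball of radius $\ell/10$, which lies in $Y_\delta\cap B(x_0,\ell)$. For $t$ close to $t_0$ this contradicts the choice of $x_0$, and \eqref{mono} is proved.

\smallskip
{\it Step 4: the interior paraboloid.}
Let $x_0$ satisfy \eqref{wait} and \eqref{mono}, and translate it to the origin. We only consider indices $j\geq j_0$, with $j_0$ large. Set
$$
\ell_j=2^{-j},\qquad a_j=s(8\ell_j),\qquad b_j=\min\{t\geq t_*;\ \alpha(t)=\ell_j\}.
$$
By \eqref{mono}, we have $t_*\leq a_j<b_j<b_{j+1}<t_0$ and
$$
\ell_{j+1}\leq\alpha\leq8\ell_j\ \text{ on }[a_j,b_{j+1}],\qquad0\leq\alpha\leq4\ell_j\ \text{ on }[b_j,t_0].
$$
By \eqref{wait}, Lemma \ref{lem:key} applies on every subinterval of $[a_j,t_0]$, with $\ell=8\ell_j$ and with the improved error $\sigma_j=C\ell_j^{1+2\gamma}$.

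We build a substitute for an extremal trajectory, backward in time. Fix $J>j_0$. By \eqref{balls} at the scale $8\ell_J$, there is $y_J\in L(b_J)$ with $|y_J|\leq2\ell_J$. Suppose that $y_{j+1}\in L(b_{j+1})$ is given, with $|y_{j+1}|\leq3\ell_{j+1}$. Lemma \ref{lem:key}-$(iii)$ on $[a_j,b_{j+1}]$, followed by Lemma \ref{lem:key}-$(i)$ on $[b_j,t_0]$, gives a point $p_j$ such that
\begin{gather}
|p_j-y_{j+1}|\leq8\ell_j-\ell_{j+1}+3\sigma_j,\label{chord}\\
B(p_j,7\ell_j-\sigma_j)\subset L(b_j),\qquad B(p_j,8\ell_j-2\sigma_j)\subset L(t_0).\label{pj}
\end{gather}
Since $0\notin L(t_0)$, we have $|p_j|\geq8\ell_j-2\sigma_j$. Let $y_j$ be the point of the segment $[0,p_j]$ at distance $7\ell_j-2\sigma_j$ from $p_j$. Then $y_j\in L(b_j)$ and, by \eqref{chord},
$$
0\leq|y_j|-\ell_j\leq|y_{j+1}|-\ell_{j+1}+5\sigma_j.
$$
Summing these inequalities gives $|y_j|\leq\ell_j+\ell_J+C\sigma_j\leq3\ell_j$, so the construction goes on down to $j_0$.

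We let $J\to+\infty$ and extract a diagonal subsequence. We get, for all $j\geq j_0$, points $p_j$ and $y_j$ with a common direction $\nu_j\in{\mathbb S}^{N-1}$, which satisfy \eqref{chord}, \eqref{pj} and
$$
\big||y_j|-\ell_j\big|+\big||p_j|-8\ell_j\big|\leq C\sigma_j.
$$
In particular $|p_j-y_{j+1}|\leq|p_j|-|y_{j+1}|+C\sigma_j$: the broken line from $p_j$ to $0$ through $y_{j+1}$ is hardly longer than its chord. The identity
$$
|p_j-y_{j+1}|^2=(|p_j|-|y_{j+1}|)^2+|p_j|\,|y_{j+1}|\,|\nu_j-\nu_{j+1}|^2
$$
then gives $|\nu_j-\nu_{j+1}|\leq C\ell_j^\gamma$. So $(\nu_j)$ has a limit $\nu$, and $|p_j-8\ell_j\nu|\leq C\ell_j^{1+\gamma}$. By \eqref{pj}, for $j$ large,
\be\label{parab}
B\big(x_0+8\ell_j\nu,\,8\ell_j-C\ell_j^{1+\gamma}\big)\subset L(t_0),\qquad B(x_0+8\ell_j\nu,\,6\ell_j)\subset L(b_j).
\ee
The first inclusion is the paraboloid property of \cite{clm}, at dyadic scales. The second one records when these balls were reached.

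\smallskip
{\it Step 5: conclusion.}
Suppose in addition that $\theta(x_0,t_0)=0$. Since $b_j\to t_0$ and $\theta$ is continuous,
$$
\ell_j=\int_{b_j}^{t_0}g(\theta(x_0,t))\,dt=o(t_0-b_j).
$$
Choose $\nu'$ in a fixed countable dense subset of ${\mathbb S}^{N-1}$ such that $|\nu'-\nu|\leq1/8$. For $j$ large and $4\ell_j\leq r\leq8\ell_j$, \eqref{parab} gives $x_0+r\nu'\in L(b_j)$, whence $z(x_0+r\nu')\leq b_j$. Therefore
\be\label{infder}
\lim_{r\to0^+}\frac{z(x_0+r\nu')-z(x_0)}r=-\infty.
\ee
For a given $\nu'$, the set of points $x_0$ satisfying \eqref{infder} is a Borel set, because by lower semicontinuity it is enough to consider rational $r$. Now an arbitrary real function of one variable can have an infinite right derivative only on a negligible set; this is part of the Denjoy--Young--Saks theorem \cite[Chapter IX, \S4]{saks}. By Fubini's theorem, \eqref{infder} holds only on a negligible subset of $\R^N$. There are countably many $\nu'$, so the proof is complete.
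\end{Proof}

\section{Proof of the existence Theorem \ref{main}}\label{sec:end}

Let $(\theta,L,S)$ be the limit constructed in Section \ref{sec:lim}, where the bounds on $\theta$ and $D\theta$ were obtained. Proposition \ref{prop:reg} gives assertion $(i)$ of the theorem and property (b) of Definition \ref{def:sol}.

Let us prove $(ii)$. Fix an integer $T\geq 1$ and set
$$
Z=\{(x,t)\in\Gamma;\ 0<t<T,\ \theta(x,t)=0\}.
$$
Almost every point $x$ belongs to $L_0\cup S_0$, satisfies \eqref{bv}, and lies in ${\mathcal G}_\Lambda$ for some integer $\Lambda$. Almost every point also avoids the exceptional sets of Proposition \ref{prop:sard}, and of its counterpart under \eqref{sym}, for all rational values of $\Lambda$, $r_0$, $q$ and $q'$. Fix a point $x$ with all these properties.

By $(i)$, each time $t\in(0,T)$ such that $(x,t)\in\Gamma\setminus Z$ is a jump of size $1$ of $\chi(x,\cdot)$. By \eqref{bv} there are finitely many such times. Suppose that $(x,t_0)\in Z$ for some $t_0$. Since $x\notin\Gamma(t)$ for $t$ small and $\theta$ is continuous, we can take $t_0$ minimal. Then $x\notin\Gamma(t)$ on some interval $[q,t_0)$. By connectedness $x$ stays in one phase on this interval, say in $S$. We can choose $q$, $q'$ and $r_0$ rational and such that $x\in{\mathcal D}$ and $z(x)=t_0$. Proposition \ref{prop:sard} gives $\theta(x,t_0)\neq0$, a contradiction. This proves $(ii)$.

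Thus the projection of $Z$ on $\R^N$ is negligible. With Proposition \ref{prop:reg}, this gives $|\Gamma(t)|=0$ for every $t$, which is (a). In particular $\chi=\one_L$ a.e., by \eqref{limit}.

We turn to (c). The measure $\chi_t$ vanishes in the open set $L\cup S$. Since the projection of $Z$ is contained in open sets of arbitrarily small measure, \eqref{slice} shows that $|\chi_t|(Z)=0$. Hence $\chi_t$ is carried by $\{\theta\neq0\}$, where it is given by \eqref{law}. As $g(0)=0$, we obtain
$$
\partial_t\one_L=g(\theta)\,\Hs\lfloor\Gamma(t)\qquad\text{in }\R^N\times(0,+\infty).
$$
This measure is finite in each set $B(0,R)\times(0,T)$, and it equals $\Delta\theta-\theta_t$ by \eqref{limit}.

It remains to check the condition on $\theta$ in (d). Let $\phi\in{\mathcal C}_c^\infty(\R^N)$ be nonnegative. For every $t\geq0$, $\chi_n(\cdot,t)$ converges to $\one_{L(t)}$ outside $\Gamma(t)$, hence a.e. Passing to the limit in \eqref{heat} and \eqref{diss}, we find
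$$
\Big|\int\big(\theta(\cdot,t)+\one_{L(t)}-\theta_0-\one_{L_0}\big)\phi\Big|\leq C_\phi t,\qquad\int\theta(\cdot,t)^2\phi\leq\int\theta_0^2\phi+C_\phi t.
$$
As $t\to0$, $\one_{L(t)}\to\one_{L_0}$ at every point of $L_0\cup S_0$. The first inequality then shows that $\theta(\cdot,t)$ converges weakly to $\theta_0$, and the second one that the convergence is strong in $L^2_{loc}$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{lu} S. Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature, {\it European J. Appl. Math.} 1 (1990), 101--111.
\end{thebibliography}

\end{document}
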